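\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\A{{\cal A}}
\def\O{{\cal O}}
\def\E{{\cal E}}
\def\M{{\cal M}}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}

\begin{center}
{\bf \Large THE MISSING PARTNER:\\
NEW PHYSICS WITHOUT PERTURBATION THEORY}
\vskip 0.5cm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

This paper owes its subject to the Dirac medal lecture of J.~Iliopoulos \cite{Ilio}. The first conclusion of that lecture was that a world without a light Higgs boson must contain new physics. It was reached by following the couplings of the minimal model until perturbation theory fails. I will show that neither the model nor perturbation theory is needed. In any local relativistic theory, however strongly coupled, weak isospin is restored at distances shorter than
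\be
\label{r0}
r_0=\frac{1}{\sqrt2\,\pi v}\simeq (1.09\ {\rm TeV})^{-1},
\ee
with an error of order $r/r_0$ in a region of radius $r$. The coefficient $\sqrt2\,\pi$ is the best possible. The choice between a Higgs boson and new strong dynamics will follow, together with a bound on the partner of any other locally prepared state. As is customary for Higgs mass bounds, I switch off the electroweak gauge couplings, so that the longitudinal $W$ and $Z$ are Goldstone bosons with decay constant $v=246$ GeV. All other interactions are arbitrary.

The method goes back to the rigorous proofs of Goldstone's theorem \cite{KRS,ES}, in which one finds that only massless states contribute to the commutator of a conserved charge with a local operator. Buchholz, Doplicher, Longo and Roberts \cite{BDLR} related the presence of these states to the growth of such commutators in large regions. For small regions, Roberts \cite{Roberts} showed that different states become indistinguishable, without a rate, and a change of regime near the symmetry breaking scale has been anticipated for entropic order parameters \cite{CHMP}. More recently, Chen and Green \cite{CG} identified the infrared Fisher information of the vacuum with the Goldstone metric, and Fr\"ob and Much \cite{FM} developed the theory of Fisher information for local algebras. I know of no earlier bound, valid at every radius, which involves only $v$. Its independence of everything else is what makes it a statement about unknown physics.

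Two examples show what is at stake. The first is the incomplete fermion doublet. The strange quark needed the charmed quark \cite{GIM}, the $b$ needed the $t$, and tree-level unitarity limits how heavy such a partner can be \cite{CFH}. The second is the incomplete scalar doublet: three Goldstone bosons need a fourth scalar, or else they interact strongly near 1 TeV \cite{LQT,CGail}. The modern versions of this argument allow general effective Lagrangians \cite{FR,ACCL,CCLS}, but they still use tree amplitudes, as do the studies of electroweak restoration at colliders \cite{LLM}. The non-perturbative triviality bounds \cite{LW,ADC} concern particular lattice actions. In both examples the underlying claim is that a multiplet cannot remain incomplete at short distances. This is the claim I want to prove.

My assumptions are those of Goldstone's theorem. Write $x=(t,\vec x)$, let $\O_r$ be the double cone $|t|+|\vec x|<r$, and let $\A(\O)$ be the von Neumann algebra of bounded operators, charged ones included, localised in a double cone $\O$.

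\begin{itemize}
\item[(a)] The Poincar\'e group acts unitarily, with energy-momentum $P=(H,\vec P)$ in the forward cone and a unique invariant vector $\Omega$. The algebras increase with $\O$ and are covariant under translations. I write $\la B\ra=\la\Omega,B\Omega\ra$ and $\Delta B=\|(B-\la B\ra)\Omega\|$.
\item[(b)] The group $SU(2)_L$ acts on each $\A(\O)$ by weakly continuous automorphisms $\alpha_g$ which commute with translations. I write $\alpha_\theta$ for $g=\exp(2i\theta\,\vec n\cdot\vec T)$, with $\vec n$ a unit vector. Thus $\alpha_{\pi/2}$ can exchange the members of a doublet, and $\alpha_\pi$ changes the sign of every operator of half-integer isospin.
\item[(c)] This action is generated by conserved Hermitian Wightman currents $J^a_\mu$. This means the following, with $J=n^aJ^a$. For self-adjoint $B\in\A(\O_r)$, the distribution $i\la[J_\mu(x),B]\ra=-2\,{\rm Im}\la J_\mu(x)\Omega,B\Omega\ra$ vanishes for $|\vec x|>r+|t|$, and
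\be
\la\delta B\ra\equiv\frac{d}{d\theta}\la\alpha_\theta B\ra\Big|_{\theta=0}=\int d^3x\; i\la[J_0(x),B]\ra .
\ee
\end{itemize}
The constant $v$ is defined by the massless term in the K\"all\'en--Lehmann representation:\footnote{I take the three decay constants equal, which is the relation $\rho=1$. If they differ, Conclusions 1--3 hold for each generator with its own constant.}
\be
\label{KL}
\la J^a_\mu(x)J^b_\nu(0)\ra=\int d\mu^{ab}(m^2)\int\frac{d^3p}{(2\pi)^32p^0}\,(p_\mu p_\nu-m^2\eta_{\mu\nu})\,e^{-ipx},
\qquad \mu^{ab}(\{0\})=v^2\delta^{ab}.
\ee
Nothing is assumed about the rest of the spectrum.

Everything will follow from one inequality. For every $r>0$ and every self-adjoint $B\in\A(\O_r)$,
\be
\label{main}
|\la\delta B\ra|\le\frac{r}{r_0}\,\Delta B .
\ee
In the language of \cite{FM}, the Fisher information which $\O_r$ holds about the direction of the vacuum is at most $2\pi^2v^2r^2$. The Schwarz inequality alone would give a bound involving the whole measure $\mu$, and hence the unknown physics. Let me remove this dependence in three steps.

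The first step shows that the commutator is local mass by mass. This is the Jost--Lehmann--Dyson argument used in \cite{AHR,ES}, which I repeat because I need the exact support. Take a smooth $k\ge0$ of integral one supported in $\O_\tau$, and put $j_\mu(x)=\int d^4x'\,k(x')J_\mu(x+x')$ and $R=r+\tau$. With $\M=\sqrt{P^2}$ and $F$ a bounded real Borel function, define
\be
C^F_\mu(x)=-2\,{\rm Im}\,\la F(\M)j_\mu(x)\Omega,B\Omega\ra .
\ee
These functions are smooth and conserved. The choice $F(m)=\cos my$ gives a function $u(t,\vec x,y)$, even in $y$, which solves the five-dimensional wave equation $\partial_t^2u=\nabla^2u+\partial_y^2u$. At $y=0$ it vanishes for $|\vec x|>R+|t|$, and by the equation so do all its derivatives.

Now recall Asgeirsson's theorem \cite{CH}: a smooth solution of the wave equation which vanishes to infinite order on a time-like segment vanishes in the double cone spanned by that segment. Apply it to the segment $\vec x=D\vec e$, $y=0$, $|t|<D-R$, with $\vec e$ a unit vector. We find $u=0$ for
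\[
|t|+\sqrt{|\vec x-D\vec e\,|^2+y^2}<D-R .
\]
Choosing $\vec e$ along $\vec x$ and letting $D\to\infty$ gives $u=0$ for $|\vec x|>R+|t|$ and all $y$. At such a point $u$ is the cosine transform of a finite measure in $m\ge 0$, so this measure is zero. Therefore every $C^F_\mu$ vanishes for $|\vec x|>R+|t|$.

The second step shows that massive states carry no charge. By conservation and the support property, $q_F=\int d^3x\,C^F_0$ is independent of time. Take $F=m^2\tilde F$ with $\tilde F=1/(m^2+\eta)$ and $\eta>0$. Then $C^F_0=-\Box C_0^{\tilde F}$, so $q_F=-\partial_t^2q_{\tilde F}=0$. As $\eta\to0$, $F(\M)$ tends strongly to $1-\Pi$, where $\Pi$ projects on $\M=0$. Dominated convergence on the ball then gives
\be
\la\delta B\ra=\int d^3x\,C^\Pi_0(0,\vec x),\qquad C^\Pi_0(0,\vec x)=0\quad{\rm for}\ |\vec x|>R .
\ee

The third step is a variational problem. For a real Schwartz function $f(\vec x)$, equation (\ref{KL}) and $|\hat k|\le1$ give
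\be
\Big\|\Pi\int d^3x\,f(\vec x)j_0(0,\vec x)\Omega\Big\|^2\le\frac{v^2}{2}\,\E(f),\qquad
\E(f)=\int\frac{d^3p}{(2\pi)^3}\,|\vec p\,|\,|\hat f(\vec p)|^2 .
\ee
This vector is orthogonal to $\Omega$, so
\be
\label{schwarz}
\Big|\int d^3x\,f(\vec x)\,C^\Pi_0(0,\vec x)\Big|\le\sqrt2\,v\,\E(f)^{1/2}\,\Delta B .
\ee
By density this extends to all real $f\in L^2$ with $\E(f)<\infty$. We may use any such $f$ which equals one on the ball, and the best is the classical equilibrium potential of Riesz \cite{Landkof}:
\be
\label{riesz}
f_R(\vec x)=\int d^3x'\,\frac{\rho_R(\vec x')}{2\pi^2|\vec x-\vec x'|^2},\qquad
\rho_R(\vec x)=\frac{1}{\sqrt{R^2-|\vec x|^2}}\quad{\rm for}\ |\vec x|<R,
\ee
with $\rho_R=0$ outside. To check it, use polar coordinates around an interior point $\vec x$. Two opposite rays form a chord, and the integral of $\rho_R$ along any chord is $\pi$. Hence $f_R(\vec x)=2\pi\cdot\pi/2\pi^2=1$. Since $\hat f_R=\hat\rho_R/|\vec p\,|$, we have
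\[
\E(f_R)=\int\rho_Rf_R=\int\rho_R=\pi^2R^2,
\]
and $f_R\in L^2$ because $\hat\rho_R$ is bounded. Inserting $f_R$ in (\ref{schwarz}) and letting $\tau\to0$ proves (\ref{main}).

Let me now translate this into probabilities, by the standard argument which leads from a signal-to-noise bound to a statistical distance \cite{BC,FM}. An experiment in $\O_r$, including the preparation of its initial state from the vacuum, is described by finitely many positive operators $E_j\in\A(\O_r)$ with $\sum E_j=1$. The rotated experiment has probabilities $p_j(\theta)=\la\alpha_\theta E_j\ra$. We may suppose that none vanishes, by mixing in a small multiple of the identity and removing it at the end.

For $B=\sum c_j\alpha_\theta E_j$ with real $c_j$ one has $B^2\le\sum c_j^2\alpha_\theta E_j$, because the difference is $\sum(c_j-B)(\alpha_\theta E_j)(c_j-B)$. Taking $c_j=p_j'/p_j$ in (\ref{main}) gives $\sum p_j'^2/p_j\le(r/r_0)^2$. The unit vector with components $\sqrt{p_j(\theta)}$ therefore moves with speed at most $r/2r_0$, and
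\be
\label{angle}
\arccos\sum_j\sqrt{p_j(0)\,p_j(\theta)}\;\le\;\frac{|\theta|\,r}{2r_0}.
\ee
In particular, the choice $E_1=B^*B/\|B\|^2$, $E_2=1-E_1$ gives, for any $B\in\A(\O_r)$,
\be
\label{amp}
\Big|\,\|(\alpha_\theta B)\Omega\|-\|B\Omega\|\,\Big|\le\|B\|\,\frac{|\theta|\,r}{2r_0}.
\ee

The constant in (\ref{main}) and (\ref{angle}) cannot be lowered at any radius. Consider the free massless doublet with real components $(v+\varphi_0,\varphi_1,\varphi_2,\varphi_3)$, and the generator which rotates the first into the last. Smear the fields with test functions in $\O_r$ of integral one approaching $\delta(t)\rho_r/\pi^2r^2$. Each smeared field is Gaussian, with limiting variance
\[
\frac{\E(f_r)}{2(\pi^2r^2)^2}=\frac{1}{2\pi^2r^2},
\]
and the rotated $\varphi_3$ has mean $\pm v\sin\theta$. Thus $B=\sin\lambda\varphi_3$ saturates (\ref{main}) as $\lambda\to0$, and a finely binned measurement of $\varphi_3$ saturates (\ref{angle}) as $\theta\to0$. We have reached the first conclusion:
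\vskip 0.5cm

{\it Conclusion 1: Every experiment confined to a region of radius $r$ respects weak isospin to the accuracy (\ref{angle}), whatever the dynamics, and the constant is optimal.}
\vskip 0.5cm

This is a general criterion for new physics. If a low energy theory predicts a value $\beta$ for the left side of (\ref{angle}), in an experiment of radius $r<2\beta r_0/|\theta|$, then that theory is wrong at this distance. Since every element of $SU(2)$ is reached with $|\theta|\le\pi$, no experiment smaller than $r_0$ can tell two vacua apart with certainty.

Effective theories accommodate incomplete multiplets by means of a unitary matrix field, of isospin one half and with expectation value near the identity, which converts doublets into singlets \cite{CCWZ}. How small can such an operator be made? I claim that a self-adjoint $A\in\A(\O_r)$ with $\alpha_\pi A=-A$ satisfies
\be
\label{odd}
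|\la A\ra|\le\frac{r}{r_0}\,\la A^2\ra^{1/2}.
\ee
This is not (\ref{main}) again, which would compare the mean of one member of a multiplet with the fluctuation of another. The proof uses the compactness of the group.

Fix a large integer $N$ and put $\epsilon=\pi/N$, $\kappa=\sin^2(\epsilon/2)$ and $A_k=\alpha_{k\epsilon}A$. On square-summable sequences of vectors, let $S$ be the shift and $\hat A$ the diagonal operator with entries $A_k$. Write $S=e^{i\epsilon G}$ with $|G|\le N$, and let $h$ be the distance from $G$ to the nearest even integer, that is $h=|\arg S^N|/\pi$. Since $A_{k+N}=-A_k$, the operator $\hat A$ anticommutes with $S^N$. Changing the sign of $S^N$ turns $h$ into $1-h$, so $h\hat A+\hat Ah=\hat A$. Hence
\[
0\le(\hat A-2h)^2=\hat A^2-2\hat A+4h^2 .
\]
Because $h\le\min(1,|G|)$, we also have $2-S-S^*=4\sin^2(\epsilon G/2)\ge4\kappa h^2$. Therefore, for $\eta>0$, the tridiagonal operator with off-diagonal entries $-1$ and diagonal entries
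\[
D_k=2+\eta+\kappa(A_k^2-2A_k)
\]
is bounded below by $\eta$. Restrict it to $1\le k\le L$. Its successive Schur complements,
\[
X_1=D_1,\qquad X_{k+1}=D_{k+1}-X_k^{-1},
\]
belong to $\A(\O_r)$ and satisfy $X_k\ge\eta$.

Let $\omega_k(\cdot)=\la\alpha_{-k\epsilon}\,\cdot\,\ra$. The number $d=\omega_k(D_k)=2+\eta+\kappa(\la A^2\ra-2\la A\ra)$ does not depend on $k$, and summation gives
\[
Ld=\sum_{k=1}^{L-1}\big[\omega_k(X_k)+\omega_{k+1}(X_k^{-1})\big]+\omega_L(X_L).
\]
Each bracket has the form which occurs in Alberti's formula for the fidelity \cite{Alberti}. Approximate $X_k$ in norm by $\sum x_jE_j$, with $x_j>0$ and $E_j$ its spectral projections, which have probabilities $p_j$ in $\omega_k$ and $q_j$ in $\omega_{k+1}$. By (\ref{angle}),
\[
\sum_j(x_jp_j+q_j/x_j)\ge2\sum_j\sqrt{p_jq_j}\ge2\cos(\epsilon r/2r_0).
\]
Letting $L\to\infty$ gives $d\ge2\cos(\epsilon r/2r_0)$. Letting $\eta\to0$ and then $N\to\infty$, we obtain
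\[
2\la A\ra-\la A^2\ra\le(r/r_0)^2 .
\]
Replacing $A$ by $\lambda A$ and optimising over real $\lambda$ proves (\ref{odd}).

By symmetric truncation, (\ref{odd}) also holds for unbounded self-adjoint $A$ affiliated with $\A(\O_r)$, when $\Omega$ is in their domain. In the free example, $A=v+\varphi_0$ gives $\la A\ra^2/\la A^2\ra=r^2/(r^2+r_0^2)$, so the coefficient is again optimal. For an operator $X$ which is not self-adjoint we apply (\ref{odd}) to the Hermitian part of $e^{i\gamma}X$, with a suitable phase. The result is:
\vskip 0.5cm

{\it Conclusion 2: An operator $X$ of half-integer isospin localised in $\O_r$ obeys $|\la X\ra|\le(r/r_0)\|X\|$. A unitary order parameter with expectation value near one does not exist well below $r_0$.}
\vskip 0.5cm

The same inequality constrains fermion masses. If $X_L$ and $X_R$ have norm one and belong to a doublet and a singlet, the states they create in $\O_r$ have overlap at most $r/r_0$. For a free Dirac field of mass $m$, the corresponding overlap is the average of $m/E$ over the wave packet. So a fermion whose mass comes from electroweak breaking cannot be both much heavier than $1/r_0$ and point-like.

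I come now to the partners. Let a unitary $U\in\A(\O_r)$ prepare the state $\psi=U\Omega$, and let $\psi'=(\alpha_{\pi/2}U)\Omega$ be its partner. For any real $m$ and $t\geq 0$, the operator $e^{-imt}U(t)-U$ has norm at most two and is localised in a double cone of radius $r+t/2$. With $\sigma=\|(H-m)\psi\|$, equation (\ref{amp}) gives
\be
\|(e^{i(H-m)t}-1)\psi'\|\le\sigma t+\frac{\pi}{2r_0}\Big(r+\frac t2\Big).
\ee
Square this and average it with the probability density $\frac M2\sin Mt$ on $0\le t\le\pi/M$. The average of $\cos xt$ is
\[
\frac{M^2\,[1+\cos(\pi x/M)]}{2(M^2-x^2)},
\]
which is not positive for $|x|\ge M$. The average of $t^2$ is $(\pi^2-4)/2M^2<3/M^2$. By Minkowski's inequality, for every $M>0$,
\be
\label{partner}
{\rm Prob}_{\psi'}\big(|H-m|\ge M\big)\le\frac12\left[\frac{\pi r}{2r_0}+\frac{\sqrt3}{M}\Big(\sigma+\frac{\pi}{4r_0}\Big)\right]^2 .
\ee
Here $\pi/4r_0\simeq0.86$ TeV. We have obtained the general form of the charm and top predictions:
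\vskip 0.5cm

{\it Conclusion 3: A state prepared well inside $r_0$ has a partner of the same energy, up to its own energy spread and an amount of order $v$, as given by (\ref{partner}).}
\vskip 0.5cm

It remains to find the partner of the Goldstone bosons. I shall do this without assuming that there is a doublet field. Let $B\in\A(\O_r)$ be self-adjoint with $\|B\|\le1$, and define its efficiency for some generator by
\be
z=\frac{r_0}{r}\,|\la\delta B\ra| .
\ee
By (\ref{main}), $z\le1$. For an elementary Goldstone field $z$ can be of order one at all distances: the sign of $\varphi_3$ in the free example gives $z=\sqrt{2/\pi}$. If all operators in $\O_r$ have small $z$, the Goldstone bosons are not point-like at that distance.

Let $\Pi_G$ project on the one-Goldstone states, normalised so that $\la p,a|J^b_\mu(x)\Omega\ra=iv\delta^{ab}p_\mu e^{ipx}$, and let $b_a(\vec p)=\la p,a|B\Omega\ra$. I first show that this wave function varies slowly. Drop the index $a$ and put $b_\pm(\vec p)=\frac12[b(\vec p)\pm\overline{b(-\vec p)}]$. As $\tau\to0$, the spatial Fourier transforms of $C^\Pi_0$ and $C^\Pi_i$ at $t=0$ become $vb_+$ and $v\,p_ib_-/|\vec p\,|$. By the first step above, $b_+$ and $p_ib_-/|\vec p\,|$ are therefore transforms of distributions supported in the ball of radius $r$. Their one-particle norms are at most one.

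Test these distributions with $f=(e^{-i\vec p\cdot\vec x}-1)\chi(\vec x/r)$, where $\chi$ is a fixed smooth cut-off equal to one near the unit ball. Since
\[
\E(f)\le\|f\|_2\|\nabla f\|_2\le{\rm const}\,r^4|\vec p\,|^2,
\]
each transform differs from its value at the origin by at most ${\rm const}\,r^2|\vec p\,|$. The vector $\vec p\,b_-/|\vec p\,|$ is continuous and parallel to $\vec p$, so it vanishes at the origin. Thus
\be
\label{soft}
|b_a(\vec p)-b_a(0)|\le{\rm const}\;r^2|\vec p\,|,\qquad b_a(0)=\la\delta^aB\ra/v .
\ee

Fix once and for all a smooth even probability density $w$ supported in $[-1,1]$. Its Fourier transform $\hat w(TH)$ selects energies of order $1/T$ or less. Integrating (\ref{soft}) with the measure $d^3p/(2\pi)^32|\vec p\,|$, we find constants $c_1,c_2>0$, depending only on $w$ and $\chi$, such that
\be
\label{low}
\|\hat w(TH)\Pi_GB\Omega\|\ge c_1z\,\frac rT-c_2\frac{r^2}{T^2}.
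\ee
For an operator of norm at most one with all three $b_a(0)=0$, the same norm is at most $c_2r^2/T^2$.

Here compactness enters again. Choose $g\in SU(2)$ which maximises $\la\alpha_gB\ra$, and put $B'=\alpha_gB$. All three derivatives $\la\delta^aB'\ra$ vanish, so $B'$ creates almost no soft Goldstone bosons. Yet by Conclusion 1 it must create something soft. Indeed, the operator
\[
B_T=\int \frac{dt}{T}\,w(t/T)\,\big(B(t)-\la B\ra\big)
\]
has norm at most two and lies in $\A(\O_{r+T})$. By (\ref{amp}) with $|\theta|\le\pi$,
\[
\|\hat w(TH)(B'-\la B\ra)\Omega\|\ge\|\hat w(TH)(B-\la B\ra)\Omega\|-\frac{\pi(r+T)}{r_0}.
\]
The first term on the right is bounded below by (\ref{low}). The vector on the left has vacuum component $\la B'\ra-\la B\ra$, whose modulus is at most $\pi r/r_0$ by (\ref{main}). Its one-Goldstone component has norm at most $c_2r^2/T^2$. Let $\Pi_\perp$ project on the states orthogonal to both. For $T\ge r$ we obtain
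\be
\|\hat w(TH)\Pi_\perp B'\Omega\|\ge c_1z\,\frac rT-2c_2\frac{r^2}{T^2}-\frac{3\pi T}{r_0}.
\ee
We may enlarge $c_2$ so that $8c_2\ge c_1$. It then follows that
\be
\label{higgs}
\|\hat w(TH)\Pi_\perp B'\Omega\|\ge\frac{c_1z}{2}\,\frac rT
\qquad{\rm for}\qquad
\frac{8c_2\,r}{c_1z}\le T\le\Big(\frac{c_1z\,r\,r_0}{12\pi}\Big)^{1/2}.
\ee
This window opens at $r=c_3z^3r_0$, with $c_3=c_1^3/768\pi c_2^2$, where $1/T$ is a universal multiple of $v/z^2$. It widens as $r$ decreases.

The power $r/T$ is that of a light elementary scalar, as (\ref{low}) shows. By the usual power counting, a pair of free Goldstone bosons would give only $r^2/T^2$. So we arrive at the non-perturbative form of the first conclusion of \cite{Ilio}:
\vskip 0.5cm

{\it Conclusion 4: If the Goldstone bosons are point-like, with efficiency $z$, at a radius $r\le c_3z^3r_0$, then states other than the vacuum and single Goldstone bosons are created there with the strength of a light elementary scalar, as given by (\ref{higgs}).}
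\vskip 0.5cm

These states may be a Higgs boson, or a continuum which interacts strongly enough to imitate one. The only other possibility is that the Goldstone bosons themselves have structure. A theory cannot escape by having a heavy Higgs boson and remaining weakly interacting.

Let me end with the limits of the argument. The number 1.09 TeV is an inverse distance, and is not itself a bound on a mass. I have not evaluated the constants in Conclusion 4, and where tree amplitudes can be trusted they give more precise mass estimates than (\ref{partner}) or (\ref{higgs}). Corrections from the electroweak gauge couplings are not covered. Nor do I improve the second conclusion of \cite{Ilio}, on the stability of a light Higgs boson: a finely tuned Standard Model has complete multiplets and is consistent with all these inequalities. What has been gained is that the need for a missing partner, and the scale by which it must appear, now follow from locality, positivity and the value of $v$.

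\end{document}
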